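\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
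\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Malle's conjecture for $S_n\times G$ with a power saving]{Malle's conjecture with a power saving for products of symmetric and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and $n\in\{3,4,5\}$. We prove the strong form of Malle's conjecture over $k$ for $S_n\times G\subset S_{n|G|}$ for every finite nilpotent group $G$, with no condition on the primes dividing $|G|$. The leading constant is explicit and the error term saves a power. The same holds for a class of non-nilpotent groups which contains the dihedral groups. We also treat a nilpotent group $G$ in an arbitrary transitive representation of degree $m$, provided that its minimal index exceeds $m/n$ or that its elements of minimal index commute.
\end{abstract}

\maketitle

\section{Introduction}

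\subsection{Motivation and historical context}
Fix a number field $k$, with absolute Galois group $G_k$. For a finite extension $M/k$, let $\disc(M)$ be the relative discriminant and $\Disc(M)$ its absolute norm. Let $\Gamma$ be a nontrivial transitive permutation group. We call $M/k$ a \emph{$\Gamma$-extension} if $G_k$ acts on the $k$-embeddings of $M$ through a permutation group isomorphic to $\Gamma$. Let $N_k(\Gamma;X)$ be the number of isomorphism classes of $\Gamma$-extensions with $\Disc(M)\le X$.

The index $\ind(g)$ of a permutation is its degree minus its number of cycles. Put
\[
\ind(\Gamma):=\min_{1\ne g\in\Gamma}\ind(g),\qquad a(\Gamma):=1/\ind(\Gamma).
\]
The group $G_k$ acts on the conjugacy classes of minimal index through the cyclotomic character, and $b(k,\Gamma)$ denotes the number of orbits. The strong form of Malle's conjecture \cite{Ma02,Ma04} reads as follows.

\begin{conjecture}\label{malle}
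For some $c(k,\Gamma)>0$, one has $N_k(\Gamma;X)\sim c(k,\Gamma)X^{a(\Gamma)}(\log X)^{b(k,\Gamma)-1}$.
\end{conjecture}

Kl\"uners \cite{Kl} showed that the power of the logarithm is wrong for some groups. The positive results closest to this paper are these.
\begin{itemize}
\item The conjecture holds for abelian groups \cite{Wr}, for $S_3$ \cite{DH,DW}, and for $S_4$ and $S_5$ \cite{Bh05,Bh10,BSW}.
\item For nilpotent groups in the regular representation, Kl\"uners and Malle \cite{KM} obtained the exponent of $X$. Koymans and Pagano \cite{KP} obtained the asymptotic when the elements of minimal index are central. Alberts, Lemke Oliver, Wang and Wood \cite[Corollary 1.2]{ALOWW} obtained an asymptotic in any transitive representation in which these elements commute. Alberts and Bucur \cite{AB} added further groups and power savings.
\item Wang \cite{Wa21} proved the conjecture for $S_n\times A\subset S_{n|A|}$, where $A$ is abelian of order prime to $2$, $6$, $30$ for $n=3,4,5$ respectively. Over $\Q$, Masri, Thorne, Tsai and Wang \cite{MTTW} allowed every abelian $A$. Power savings are known over $\Q$ for certain groups $S_3\times A$; see \cite{Wa17,DP}.
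\item Mishra and Ray \cite[Theorem 1.3]{MR} proved the conjecture for $S_n\times G\subset S_{n|G|}$ when $G$ is nilpotent and its order satisfies Wang's coprimality condition.
\end{itemize}

\subsection{Main results}
Throughout, $n\in\{3,4,5\}$. For a nontrivial transitive group $G\subset S_m$, we give $S_n\times G$ the product action of degree $nm$. Let $(r_1,r_2)$ be the signature of $k$, let $\#S_n[2]$ be the number of solutions of $\sigma^2=1$ in $S_n$, and set
\[
c_\infty:=\frac12\operatorname*{Res}_{s=1}\zeta_k(s)\left(\frac{\#S_n[2]}{n!}\right)^{r_1}\left(\frac1{n!}\right)^{r_2}.
\]
To an extension $L/k$ of degree $m$ we attach the convergent Euler product
\begin{equation}\label{cL}
c(L):=c_\infty\prod_{\fp}\left(1-\frac1{|\fp|}\right)\sum_{E}\frac{\Disc(E\otimes_kL)^{-1/m}}{|\Aut(E)|}.
\end{equation}
Here $|\fp|$ is the norm of $\fp$, and $E$ runs over the \'etale $k_\fp$-algebras of degree $n$.

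Our first theorem removes the coprimality conditions from the theorem of Mishra and Ray, adds an error term, and admits some groups which are not nilpotent.

\begin{theorem}\label{main}
Let $k$ be a number field, $n\in\{3,4,5\}$, and $G$ a nontrivial finite group in its regular representation. Suppose that
\begin{enumerate}
\item $G$ is nilpotent, or
\item $G$ has a cyclic normal subgroup $J$ such that $G/J$ is nilpotent and the centralizer of $J$ has index $2$.
\end{enumerate}
Then there is $\delta>0$ such that
\begin{equation}\label{mainformula}
N_k(S_n\times G;X)=\Big(\sum_Lc(L)\Big)X^{1/|G|}+O_{k,G}\big(X^{(1-\delta)/|G|}\big).
\end{equation}
The sum runs over the $G$-extensions $L/k$ and converges to a positive number. In case (1), $\delta$ depends only on $k$.
\end{theorem}

The theorem covers all dihedral and dicyclic groups, as well as their direct products with nilpotent groups. We next drop the assumption that $G$ is regular. By Lemma \ref{index}, Malle's invariants for $S_n\times G\subset S_{nm}$ are
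\begin{equation}\label{ab}
(a,b)=\begin{cases}
(1/m,\ 1)&\text{if }n\ind(G)>m,\\
(1/m,\ b(k,G)+1)&\text{if }n\ind(G)=m,\\
(a(G)/n,\ b(k,G))&\text{if }n\ind(G)<m.
\end{cases}
\end{equation}
A regular group has $\ind(G)\ge m/2$, so it falls in the first range.

\begin{theorem}\label{perm}
Let $k$ be a number field, $n\in\{3,4,5\}$, and $G\subset S_m$ a nontrivial transitive nilpotent group. Suppose that $n\ind(G)>m$, or that the elements of minimal index in $G$ commute with one another. Then there are $\delta>0$ and a polynomial $P$ of degree exactly $b-1$ such that
\[
N_k(S_n\times G;X)=X^aP(\log X)+O_{k,G}(X^{a-\delta}).
\]
In particular, Conjecture \ref{malle} holds for $S_n\times G$.
\end{theorem}

For example, $D_4\subset S_4$ lies in the three ranges of \eqref{ab} for $n=5,4,3$ respectively. The main term for $S_4\times D_4\subset S_{16}$ has the form $X^{1/4}(c\log X+c')$.

Our last theorem identifies the hypothesis needed for larger classes of groups. For a continuous homomorphism $\phi:G_k\to G$, let $\ff(\phi)$ be the product of the finite primes at which $\phi$ ramifies. Say that $G$ has \emph{small multiplicities} over $k$ if, for every $\eps>0$ and every squarefree ideal $\fq$,
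\[
\#\{\phi:G_k\to G\ :\ \ff(\phi)\mid\fq\}\ll_{k,G,\eps}|\fq|^\eps .
\]

\begin{theorem}\label{equiv}
Fix $k$ and $n\in\{3,4,5\}$. Let $\mathcal C$ be a class of finite groups closed under subgroups and finite direct products. The following are equivalent.
\begin{enumerate}
\item Every $G\in\mathcal C$ has small multiplicities over $k$.
\item Conjecture \ref{malle} holds for $S_n\times G\subset S_{n|G|}$ for every nontrivial $G\in\mathcal C$ which is a Galois group over $k$.
\item Formula \eqref{mainformula} holds for all such $G$, with $\delta$ depending only on $k$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
Like Wang \cite{Wa21}, we count pairs $(K,L)$ by $\Disc(KL)$, and the difficulty comes from primes which ramify in both fields. The coprimality conditions in \cite{Wa21,MR} arise when one bounds the number of $K$ for each fixed set of such primes. We use the idea of Masri, Thorne, Tsai and Wang \cite{MTTW} that a weak bound on average over these sets is enough. For nilpotent $G$ we carry this out by summing over $L$ first. This needs only a bound for the number of $L$ with given ramified primes.

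For the fields $K$ we need a count over $k$ with a power saving and polynomial dependence on local conditions. We derive it with the methods of \cite{Bh10,BSW}, using a dimension argument in place of their case analysis of the cusp. When $n\ind(G)\le m$, the sum $\sum_Lc(L)$ in the commuting case diverges. We then pass to Dirichlet series and treat the sum over $L$ by Poisson summation.

\subsection{Organization}
Section \ref{s2} contains the facts about indices, discriminants and multiplicities that we use. Section \ref{s3} gives the uniform estimates, first for $S_n$ and then for nilpotent groups. The three theorems are proved in Section \ref{s4}.

\subsection{Outlook}
We do not treat nilpotent $G$ for which $n\ind(G)\le m$ and the elements of minimal index fail to commute. There our argument would need an analogue of Proposition \ref{nilp} for $G$ itself.

Small multiplicities for the dihedral group of order $2\ell$, with $\ell$ an odd prime, would imply $|\Cl_F[\ell]|\ll\Disc(F)^\eps$ for all quadratic $F/k$. By Theorem \ref{equiv}, any extension of Theorem \ref{main} to all supersolvable groups would therefore prove this case of the $\ell$-torsion conjecture.

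\section{Preliminary results}\label{s2}

Let $G\subset S_m$ be a nontrivial transitive group. The letter $K$ always denotes an $S_n$-extension of $k$ of degree $n$, up to isomorphism. Sums over $\phi$ run over surjections $G_k\to G$ unless we say otherwise, and $L_\phi$ is the associated extension of degree $m$. We put $K_\fp:=K\otimes_kk_\fp$, and define $L_{\phi,\fp}$ likewise.

Implied constants may depend on $k$, $G$ and an arbitrarily small $\eps>0$. We freely use the bound $C^{\omega(\fq)}\ll_C|\fq|^\eps$, where $\omega$ counts prime factors. We also use that the number of \'etale $k_\fp$-algebras of a given degree, and their discriminant exponents, are bounded independently of $\fp$.

\begin{lemma}\label{index}
If $\sigma\in S_n$ has cycle lengths $n_1,\dots,n_j$, then for $g\in G$,
\[
\ind(\sigma,g)=m\ind(\sigma)+\sum_{i=1}^j\ind(g^{n_i}).
\]
Consequently \eqref{ab} holds.
\end{lemma}
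\begin{proof}
The cycles of $(\sigma,g)$ above the $i$-th cycle of $\sigma$ correspond to the cycles of $g^{n_i}$, which gives the formula. A transposition has a fixed point, so $\ind(\sigma,g)>m$ when $\sigma$ and $g$ are both nontrivial. The only candidates for minimal index are thus the transpositions in $S_n\times1$, of index $m$, and the elements $(1,g)$, of index $n\ind(g)$.
\end{proof}

Let $E$ be an \'etale $k_\fp$-algebra of degree $n$. Let $\cL$ be one of degree $m$ which comes from a homomorphism $G_{k_\fp}\to G$. Define
\[
D(E,\cL):=\Disc(E\otimes\cL)/\Disc(E)^m.
\]

\begin{lemma}\label{localdisc}
The following hold.
\begin{enumerate}
\item $1\le D(E,\cL)\le\Disc(\cL)^n$, with equality on the right if $E$ or $\cL$ is unramified.
\item If $\cL$ is ramified, then $\Disc(\cL)\ge|\fp|^{\ind(G)}$.
\item If $\Disc(E)=|\fp|$, then inertia acts on $E$ through a transposition, and $D(E,\cL)\ge\Disc(\cL)$.
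\item If $E\otimes\cL$ is tame with inertia generator $(\sigma,g)$, then $D(E,\cL)=|\fp|^{\sum_i\ind(g^{n_i})}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the tower formula, $D(E,\cL)$ is the norm of the discriminant of $E\otimes\cL$ over $E$. This gives (1) and shows that $D$ is multiplicative over the factors of $E$. A discriminant exponent is at least the degree minus the number of inertia orbits, with equality in the tame case. This gives (2), (4) and the first assertion of (3). In (3), the algebra $E$ has an unramified factor of degree $n-2\ge1$, so the inequality follows from (1).
\end{proof}

Let $\fq_1(K)$ be the product of the primes which divide $\disc(K)$ exactly once. Let $\fq_2(K)$ be the product of the other ramified primes. Then
\begin{equation}\label{radical}
\Disc(K)\ll|\fq_1(K)|\,|\fq_2(K)|^4 .
\end{equation}
Let $\psi_K:G_k\to\{\pm1\}$ be the sign character attached to $K$. It is ramified at every prime dividing $\fq_1(K)$. Call $(K,\phi)$ \emph{disjoint} if the resulting map $G_k\to S_n\times G$ is surjective.

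\begin{lemma}\label{pairs}
\begin{enumerate}
\item A pair $(K,\phi)$ fails to be disjoint exactly when $\psi_K=\chi\circ\phi$ for some $\chi:G\to\{\pm1\}$. Such a $\chi$ is unique.
\item There is a constant $\nu>0$ such that
\[
N_k(S_n\times G;X)=\nu\cdot\#\{(K,\phi)\text{ disjoint}:\Disc(K\otimes L_\phi)\le X\}.
\]
If $G$ is regular, then $\nu=1/|\Aut(G)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Goursat's lemma, since the sign factors through every nontrivial quotient of $S_n$.

Each $K$ comes from $n!$ surjections onto $S_n$. The number of surjections giving a fixed $(S_n\times G)$-extension is the number of automorphisms of $S_n\times G$ which preserve the conjugacy class of a point stabilizer. This proves the first claim in (2). If $G$ is regular, such an automorphism preserves the normal closure $S_n\times1$ of $S_{n-1}\times1$, and hence its centralizer $1\times G$. So there are $n!\,|\Aut(G)|$ of them.
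\end{proof}

\subsection{Extensions with given ramified primes}
For a finite set $S$ of places containing the infinite ones, let $G_{k,S}$ be the largest quotient of $G_k$ unramified outside $S$. Part (1) of the next lemma is known; see Kl\"uners and Wang \cite{KW}.

\begin{lemma}\label{mult}
\begin{enumerate}
\item Finite nilpotent groups have small multiplicities.
\item Let $G$ and $J$ be as in Theorem \ref{main}(2), and let $F_\phi/k$ be the quadratic extension cut out by the action on $J$. For a quadratic extension $F/k$, put $h(F):=|\Hom(\Cl_F,J)|$. Then
\[
\#\{\phi:F_\phi=F,\ \ff(\phi)=\ff\}\ll h(F)|\ff|^\eps.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Class field theory gives $|\Hom(G_{k,S},\Z/\ell)|\le C^{|S|}$, with $C$ depending on $k$ and $\ell$. Two lifts of a homomorphism through a central extension by $\Z/\ell$ differ by an element of this group. Part (1) follows by induction on $|G|$.

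In (2), let $S$ consist of the places dividing $\ff\infty$. There are $O(|\ff|^\eps)$ choices for $\phi\bmod J$. Two lifts differ by a cocycle $G_{k,S}\to J$. Up to $|J|$ choices, this cocycle is determined by its restriction to $G_{F,S}$, which is a homomorphism. Class field theory gives $|\Hom(G_{F,S},J)|\le h(F)C^{|S|}$.
\end{proof}

For Theorem \ref{main}(2) we need two further results. If $n=4$, let $\fq_3(K)$ be the product of the primes $\fp\nmid6$ whose inertia generator is conjugate to $(12)(34)$ or $(1234)$. If $n\neq4$, put $\fq_3(K)=(1)$.

\begin{theorem}\label{cited}
\begin{enumerate}
\item The number of $K$ with $\Disc(K)\le X$ and $\fq\mid\fq_3(K)$ is $O(X|\fq|^{-2+\eps})$. Hence $\sum_{\Disc(K)\le X}|\fq_3(K)|^{3/4}\ll X$.
\item Let $j\ge2$ and $X\ge 3$. With at most $(\log X)^{O_{k,j}(1)}$ exceptions, the quadratic extensions $F/k$ with $\Disc(F)\le X$ satisfy $|\Cl_F[j]|\ll_j\Disc(F)^{1/2-1/(2j)+\eps}$.
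\end{enumerate}
\end{theorem}
\begin{proof}
For (1), see \cite[Section 4]{Wa21} or \cite[Theorem 3.1(2)]{MR}. Part (2) is a case of a result of Lemke Oliver and Smith \cite[Corollary 1.13]{LS}.
\end{proof}

\section{Local uniformity estimates}\label{s3}

Let $\fq$ be squarefree, and let $E=(E_\fp)_{\fp\mid\fq}$ be a tuple of local \'etale algebras of degree $n$. Let $N(E;X)$ count the $K$ with $\Disc(K)\le X$ and $K_\fp\simeq E_\fp$ for all $\fp\mid\fq$. Bhargava, Shankar and Wang \cite[Theorem 2]{BSW} proved that $N(E;X)\sim c(E)X$, where
\begin{equation}\label{cE}
c(E):=c_\infty\prod_\fp\left(1-\frac1{|\fp|}\right)\sum_{E'}\frac1{\Disc(E')\,|\Aut(E')|}.
\end{equation}
Here $E'=E_\fp$ if $\fp\mid\fq$, and otherwise $E'$ runs over all \'etale $k_\fp$-algebras of degree $n$. We need a quantitative form of this result.

\begin{theorem}\label{Sn}
There are $\kappa\in(0,1)$ and $B>0$, depending only on $k$, such that for all $X>0$, all squarefree $\fq$ and all $E$:
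\begin{enumerate}
\item $N(E;X)=c(E)X+O(|\fq|^BX^{1-\kappa})$;
\item $\sum_{\Disc(K)\le X}|\fq_2(K)|^\kappa\ll X^{1+\eps}$;
\item $\#\{K:\Disc(K)\le X,\ \fq\mid\disc(K)\}\ll X^{1+\eps}|\fq|^{-\kappa}$.
\end{enumerate}
\end{theorem}

Over $\Q$, estimates of type (1) appear in \cite{BBP,ST,EPW}. Our proof uses Bhargava's averaging method, written adelically, and the geometric sieve of Ekedahl and Bhargava \cite{Ek,Bh14}. Until the end of \S\ref{counting}, the letters $\kappa$ and $C$ denote positive constants which depend only on $k$ and may change from line to line.

\subsection{The parametrization of $S_n$-extensions}
For $n=3,4,5$, let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. Let $H$ be $\mathrm{GL}_2$, $(\mathrm{GL}_2\times\mathrm{GL}_3)/\mathbb G_m$ or $(\mathrm{GL}_4\times\mathrm{GL}_5)/\mathbb G_m$, acting faithfully on $V$ as in \cite[Section 3]{BSW}. Then $\dim H=\dim V=:d$, and $H$ contains the scalars. The discriminant $\Delta$ is an absolutely irreducible form of degree $d$ on $V$, and $\Delta(hv)=\det(h|V)\Delta(v)$. We use the following facts from \cite{WY,Bh04,Bh08} and \cite[Section 3]{BSW}.

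\begin{itemize}
\item[(P1)] A point $v$ determines a ring $R(v)$ of rank $n$ and discriminant $\Delta(v)$. Its structure constants are integral polynomials in $v$.
\item[(P2)] Over a field of characteristic $0$, the map $v\mapsto R(v)$ is a bijection from orbits with $\Delta\ne0$ to \'etale algebras of degree $n$. The stabilizer of $v$ is the group scheme $\Aut(R(v))$.
\item[(P3)] Call $v\in V(\cO_\fp)$ \emph{maximal} if $R(v)$ is the maximal order of an \'etale algebra. For $v\in V(k_\fp)$ with $\Delta(v)\ne0$, the $h\in H(k_\fp)$ for which $hv$ is maximal form a single coset in $H(\cO_\fp)\backslash H(k_\fp)$.
\end{itemize}

Call $v\in V(\cO_\fp)$ \emph{singular} if $\Delta$ and all its partial derivatives vanish at $v$ modulo $\fp$.

\begin{lemma}\label{local}
The following hold uniformly in $\fp$.
\begin{enumerate}
\item The set of maximal $v$ with a given \'etale algebra is defined modulo $\fp^C$.
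\item The non-maximal elements of $V(\cO_\fp)$ have measure $O(|\fp|^{-2})$.
\item Let $\Delta(v)\neq0$ and $j\ge1$. There are $O(1)$ cosets $H(\cO_\fp)h$ for which $hv$ is integral and not singular, and $\Delta(hv)$ has valuation $j$.
\item If $\fp\nmid n!$, $v$ is maximal and $\fp^2\mid\Delta(v)$, then $v$ is singular.
\end{enumerate}
\end{lemma}
\begin{proof}
The determinant of the map $\operatorname{Lie}H\to V$, $x\mapsto xv$, is a form of degree $d$ in $v$. It is nonzero wherever $\Delta$ is, so it equals $c\Delta(v)$ for some $c\in\Q^\times$. Hence $h\mapsto hv$ has Jacobian $c\Delta(hv)$ with respect to an invariant top form on $H$. For maximal $v$ the valuation of $c\Delta(v)$ is bounded, so Hensel's lemma gives $H(\cO_\fp)v\supset v+\fp^CV(\cO_\fp)$. This proves (1).

The singular locus of $\Delta=0$ has codimension at least $2$, so the singular elements have measure $O(|\fp|^{-2})$. By Hensel's lemma, the other elements with $\fp^j\mid\Delta$ have measure $O(|\fp|^{-j})$. Non-maximal elements satisfy $\fp^2\mid\Delta$, and (2) follows.

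By the Jacobian formula, each coset in (3) is mapped onto a set of measure $\gg|\fp|^{-j}$. The map $h\mapsto hv$ is at most $n!$ to one, so (3) follows from the previous paragraph.

If $v$ in (4) were not singular, some $v'\equiv v\pmod\fp$ would have $\Delta(v')$ of valuation $1$. Then $R(v)$ and $R(v')$ would be tame maximal orders with the same reduction. This is impossible, because the discriminant exponent of such an order is the dimension of the nilradical of its reduction.
\end{proof}

\subsection{The cusp}
Let $\mathfrak t$ be the real Lie algebra of the diagonal torus in the derived group of $H$, with a fixed norm. Let $\alpha$ run over the $d$ weights of $\mathfrak t$ on $V$, and $\beta$ over the $d$ weights on $\operatorname{Lie}H$, counted with multiplicity. Write $x^-:=\max(0,-x)$. For $u\in\R$ and $t\in\mathfrak t$, put
\[
W(u,t):=\bigoplus_{u+\alpha(t)\ge0}V_\alpha,\qquad
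e(u,t):=\sum_\alpha(u+\alpha(t))^--\sum_\beta\beta(t)^-.
\]

\begin{lemma}\label{cusp}
There is a finite set of $S_n$-extensions of $k$, which we call exceptional, with the following property. If $W(u,t)$ has a $k$-point $v$ for which $R(v)$ is a non-exceptional $S_n$-extension, then $e(u,t)\le-\kappa\|t\|$.
\end{lemma}
\begin{proof}
Suppose that $W:=W(u,t)$ has a $k$-point $v$ for which $R(v)$ is an $S_n$-extension. The matrix of $x\mapsto xv$ in weight bases is invertible, so some term in the expansion of its determinant is nonzero. This term gives a bijection $\beta\mapsto\alpha_\beta$ such that each $\alpha_\beta-\beta$ is the weight of a nonzero coordinate of $v$. Therefore $u+\alpha_\beta(t)\ge\beta(t)$ for all $\beta$, and $e(u,t)\le0$.

Suppose that $e(u,t)=0$ and $t\ne0$. Then $u+\alpha_\beta(t)<0$ exactly when $\beta(t)<0$. So $\dim W=\dim P$, where $P$ is the proper parabolic subgroup with weights $\beta(t)\ge0$. Note that $P$ preserves $W$.

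If $n=3$, the coefficient of $x^3$ or of $y^3$ vanishes on $W$. Then $v$ is reducible, a contradiction.

If $n=4$, write $v=((a_{ij}),(b_{ij}))$. After permuting coordinates, the weight of $a_{ij}$ at $t$ is at most that of $b_{ij}$, and both are nondecreasing in $i$ and $j$. Since $R(v)$ and its cubic resolvent are fields, the two conics have no common $k$-point and the first conic is smooth. Hence none of $b_{11}$, $a_{13}$, $a_{22}$ vanishes identically on $W$. So $W$ is given by $a_{11}=0$ or by $a_{11}=a_{12}=0$. Neither space is preserved by $\mathrm{SL}_2$ or by $\mathrm{SL}_3$. Thus $P$ has codimension at least $1+2=3$, a contradiction.

Let $n=5$. The stabilizer $P_v$ is a Galois-stable subgroup of $H_v(\bar k)=S_5$. Galois acts on this group through all inner automorphisms, so $P_v$ is normal. By \cite{Bh08}, the two projective representations of $H_v$ are, up to duality, those on $R(v)/k$ and on the sextic resolvent algebra modulo $k$. The group $A_5$ is $2$-transitive on five points and on six points, so it is irreducible in both. It therefore lies in no proper parabolic subgroup, and $P_v=1$. Every point of $W^\circ:=W\cap\{\Delta\ne0\}$ has an open $P$-orbit in $W$, so $W^\circ$ is a single geometric orbit. Hence $p\mapsto pv$ is a $k$-isomorphism $P\to W^\circ$, and all $k$-points of $W^\circ$ give the same field. We declare this field exceptional. There are finitely many subspaces $W$, and so finitely many exceptional fields.

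The pairs $(u,t)$ satisfying the hypothesis of the lemma form a finite union of closed cones $\{(u,t):W(u,t)\supset W_0\}$. We have shown that $e<0$ on the part of this union with $\|t\|=1$. On that part $u$ is bounded below, and neither $W$ nor $e$ depends on $u$ once $u$ is large. So the continuous function $e$ has a negative maximum there. The lemma follows by homogeneity.
\end{proof}

\subsection{Uniformity estimates for $S_n$-extensions}\label{counting}
Call $v\in V(k)$ \emph{generic} if $R(v)$ is a non-exceptional $S_n$-extension. For each such extension $K$, choose a point $v_K$ with $R(v_K)\simeq K$. Let $\A$ and $\A_f$ be the adeles and finite adeles of $k$, and put $\widehat\cO:=\prod_\fp\cO_\fp$.

Let $U\subset V(\widehat\cO)$ be an $H(\widehat\cO)$-invariant set. Define $M(U;X)$ to be the number of pairs $(K,H(\widehat\cO)h)$, with $K$ non-exceptional and $h\in H(\A_f)$, for which $hv_K\in U$ and the ideal generated by $\Delta(hv_K)$ has norm in $(X/2,X]$.

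\begin{proposition}\label{orbits}
Let $X,Q\ge1$.
\begin{enumerate}
\item If $U$ is defined modulo a positive integer $q$, then $M(U;X)=c_0\vol(U)X+O(qX^{1-\kappa})$, where $c_0$ depends only on $k$ and $n$.
\item If $U$ is the set of elements whose singular primes have product of norm at least $Q$, then $M(U;X)\ll X^{1+\eps}Q^{-\kappa}$.
\item The bound in (2) also holds for $U=\{v:\fq\mid\Delta(v)\}$, where $\fq$ is squarefree of norm $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r:=[k:\Q]$, $k_\infty:=k\otimes\R$ and $\lambda:=X^{1/(rd)}$. Let $H(\A)^1$ and $H(k_\infty)^1$ be the kernels of $|\det(h|V)|$. The group $H(k_\infty)$ has finitely many orbits on $\{|\Delta|_\infty\ne0\}$, and they are open with finite stabilizers. Take a smooth nonnegative function with compact support in this set, whose $H(k_\infty)^1$-orbital integrals are positive for $1/2\le|\Delta|_\infty\le1$. Divide it by its orbital integral and restrict it to $1/2<|\Delta|_\infty\le1$, and call the result $\Phi$. The function $\Phi$ is bounded and compactly supported, and it is smooth apart from jumps along two smooth hypersurfaces.

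Give $H(\widehat\cO)$ volume $1$. The group $H(k)$ acts freely on generic points. Unfolding and the product formula therefore give
\begin{equation}\label{average}
M(U;X)=\int_{H(\A)^1/H(k)}\ \sum_{v\text{ generic}}\Phi(\lambda^{-1}h_\infty v)\,\mathbf 1_U(h_fv)\,dh .
\end{equation}
By reduction theory \cite{Bo}, there is a compact set $\Omega\subset H(\A)^1$ such that the quotient is covered by the images of $\Omega\exp(-t)$, where $t$ runs over the points of a lattice in a closed chamber of $\mathfrak t$. The image of $\Omega\exp(-t)$ has volume $\ll\exp(-r\sum_\beta\beta(t)^-)$.

\emph{The cusp.} Let $h\in\Omega\exp(-t)$. A point $v$ contributing to \eqref{average} lies in $q_0^{-1}V(\cO_k)$ for a fixed integer $q_0$. All conjugates of its coordinate $v_\alpha$ are $O(\lambda\exp\alpha(t))$. Hence $v\in W(u,t)$ with $u=\log\lambda+C$. Since $\sum_\alpha\alpha=0$, the number of such points is
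\[
\ll\prod_{u+\alpha(t)\ge0}\exp\big(r(u+\alpha(t))\big)\ll X\exp\Big(r\sum_\alpha(u+\alpha(t))^-\Big).
\]
So this $t$ contributes $O(X\exp(r\,e(u,t)))$, and it contributes nothing unless $W(u,t)$ has a generic point. Let $T\ge1$, and let $\mathcal F_T$ be the union of the images with $\|t\|\le\log T$. The complement of $\mathcal F_T$ has volume $O(T^{-\kappa})$. By Lemma \ref{cusp}, it contributes $O(XT^{-\kappa})$ to \eqref{average}. On $\mathcal F_T$, all contributing points lie in a box of side $\ll\lambda T^C$.

\emph{Proof of (1).} The orbit map at a split point is a geometrically connected $S_n$-cover of $\{\Delta\neq0\}$. Also, each exceptional field prescribes the square class of $\Delta(v)$. The non-generic points thus form a thin set. By Cohen's theorem \cite[\S13.1]{Se}, a thin subset of $k^d$ has $O(Y^{r(d-1/2)}\log Y)$ integral points in a box of side $Y\ge2$. On $\mathcal F_T$ we may therefore sum over all $v\in V(k)$, at a cost $O(T^CX\lambda^{-1/3})$.

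The points $\lambda^{-1}h_\infty v$ with $h_fv\in U$ form $\vol(U)q^{rd}$ cosets of a lattice. As $h\in H(\A)^1$, the covolume of this lattice is a fixed multiple of $q^{rd}/X$. It has a fundamental domain of diameter $O(qT^C/\lambda)$. Comparison with $\int\Phi$ shows that the sum is
\[
c_1\vol(U)X+O(qT^CX/\lambda)
\]
for a constant $c_1$. This bound is trivial if the diameter exceeds $1$. Integrate over $\mathcal F_T$ and take $T$ to be a small power of $X$. This gives (1).

\emph{Proof of (2) and (3).} We may assume $Q\le X$, since otherwise the count is zero. We may also ignore any fixed finite set of primes. Outside such a set we have $h_\fp\in H(\cO_\fp)$, so the conditions on $h_fv$ become conditions on $v$. It remains to count integral points in a box of side $Y\asymp\lambda T^C$.

After a linear change of variables, the monomial $v_d^d$ occurs in $\Delta$. Fix $v_1,\dots,v_{d-1}$. The condition $\fq\mid\Delta(v)$ confines $v_d$ to $O(d^{\omega(\fq)})$ classes modulo $\fq$. Each class has $O(Y^r/|\fq|+1)$ points in the box.

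In (2), the product $\fq$ of the singular primes divides the resultant of $\Delta$ and $\partial\Delta/\partial v_d$ with respect to $v_d$. This resultant is a nonzero polynomial in $v_1,\dots,v_{d-1}$. It vanishes at $O(Y^{r(d-1)})$ points of the box, and elsewhere it leaves $O(Y^\eps)$ choices for $\fq$.

In both cases we find $O(Y^{rd+\eps}(Q^{-1}+Y^{-r}))$ points. Since $Y^r\gg X^{1/d}\ge Q^{1/d}$, we obtain
\[
M(U;X)\ll XT^{-\kappa}+T^CX^{1+\eps}Q^{-1/d}.
\]
Now take $T$ to be a small power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sn}]
We may assume $X\ge1$ and discard the exceptional fields. By (P3), each $K$ has exactly one coset which is maximal at every prime. Parts (2) and (3) now follow by dyadic summation from Proposition \ref{orbits}(2),(3) and Lemma \ref{local}(4).

For (1), we first bound the number of pairs counted by $M(V(\widehat\cO);X)$ whose non-maximal primes have product of norm greater than $Q$. Let $\mathfrak i$ be the part of the index ideal of $R(hv_K)$ supported on the primes which are not singular. Either the singular primes have product of norm greater than $Q^{1/2}$, or $|\mathfrak i|>Q^{1/2}$. Proposition \ref{orbits}(2) handles the first case.

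In the second case, replace $h_\fp$ by the maximal coset for each $\fp\mid\mathfrak i$. This divides the norm of the discriminant by $|\mathfrak i|^2$. For fixed $\mathfrak i$ the replacement is at most $C^{\omega(\mathfrak i)}$ to one, by Lemma \ref{local}(3). Proposition \ref{orbits}(1) then bounds the number of these pairs by
\[
\ll\sum_{|\mathfrak i|>Q^{1/2}}C^{\omega(\mathfrak i)}X|\mathfrak i|^{-2}\ll XQ^{-1/4}.
\]

Let $U_\fd$ be the set of elements which are maximal with algebra $E_\fp$ at each $\fp\mid\fq$, and non-maximal at each $\fp\mid\fd$. By inclusion--exclusion, the divisor bound and the estimate just proved,
\[
N(E;X)-N(E;X/2)=\sum_{|\fd|\le Q}\mu(\fd)M(U_\fd;X)+O(X^{1+\eps}Q^{-\kappa}).
\]
By Lemma \ref{local}, the set $U_\fd$ is defined modulo $|\fq\fd|^C$ and has volume $O(|\fd|^{-2+\eps})$. The right side is therefore
\[
c_0X\sum_\fd\mu(\fd)\vol(U_\fd)+O\big(|\fq|^CQ^CX^{1-\kappa}+X^{1+\eps}Q^{-\kappa}\big).
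\]
Take $Q$ to be a small power of $X$ and sum over dyadic ranges. This proves (1) with some leading constant, and by \cite[Theorem 2]{BSW} that constant is \eqref{cE}.
\end{proof}

From now on, $\kappa$ and $B$ are the constants of Theorem \ref{Sn}.

\subsection{A uniformity estimate for nilpotent groups}
Let $G\subset S_m$ be nilpotent, and suppose that its elements of minimal index commute. Let $\fq$ be squarefree, and let $\cL=(\cL_\fp)_{\fp\mid\fq}$ be a tuple of local algebras of degree $m$. Let $\chi:G\to\{\pm1\}$ and $\psi:G_k\to\{\pm1\}$ be homomorphisms with $\ff(\psi)\mid\fq$. Define
\[
Z_{\cL,\chi,\psi}(z):=\sum_\phi\ \prod_{\fp\nmid\fq}\Disc(L_{\phi,\fp})^{-z},
\]
where $\phi$ runs over the surjections with $\chi\circ\phi=\psi$ and $L_{\phi,\fp}\simeq\cL_\fp$ for all $\fp\mid\fq$. We write $Z_\cL$ if $\chi$ and $\psi$ are trivial, and $Z$ if also $\fq=(1)$.

\begin{proposition}\label{nilp}
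Put $a_0:=a(G)$ and $b_0:=b(k,G)$. For every $\eps>0$ there is $\eta>0$, independent of $\fq$, $\cL$, $\chi$ and $\psi$, such that $(z-a_0)^{b_0}Z_{\cL,\chi,\psi}(z)$ is holomorphic on $\operatorname{Re}z>a_0-\eta$ and is $O(|\fq|^\eps(1+|z|)^{b_0+1})$ there. Moreover, $Z$ has a pole of order exactly $b_0$ at $a_0$.
\end{proposition}

The method is that of \cite{AO,ALOWW,AB}. What we need in addition is the dependence on $\fq$.

\begin{proof}
Let $I$ be the set of elements of minimal index, and let $G_0$ be the abelian normal subgroup it generates. Each $g\in I$ has prime order, because $g^\ell$ has more cycles than $g$ for every prime $\ell$ dividing the order of $g$.

\emph{Reduction to cocycles.} By M\"obius inversion over the subgroups $G'\subset G$, we may instead sum over the homomorphisms $\phi:G_k\to G'$ which surject onto $G/G_0$. Put $A:=G_0\cap G'\cap\ker\chi$, and group these homomorphisms according to $\pi:=\phi\bmod A$. Both the surjectivity condition and the condition $\chi\circ\phi=\psi$ depend only on $\pi$.

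Fix a $\pi$ which occurs, and a lift $\phi_0$. Let $\ff$ be the product of the primes which ramify in $\pi$ and do not divide $|G|\fq$. Let $S$ be the set of places dividing $|G|\fq\ff\infty$. The group $A$ is a $G_k$-module through $\pi$, and the lifts of $\pi$ are the maps $x\phi_0$ with $x\in Z^1(k,A)$.

The summand, including the conditions at $\fq$, is a product $\prod_vw_v(x)$ of functions on the groups $H^1(k_v,A)$. Put $A^*:=\Hom(A,\bar k^\times)$. For large $\operatorname{Re}z$, the Poisson summation formula of Alberts and O'Dorney \cite[Section 2]{AO} gives
\begin{equation}\label{poisson}
\sum_{x\in Z^1(k,A)}\prod_vw_v(x)=\frac{|A|}{|H^0(k,A^*)|}\sum_{y\in H^1(k,A^*)}\prod_v\widehat w_v(y),
\end{equation}
where, in terms of the local Tate pairing,
\[
\widehat w_v(y):=\frac1{|H^0(k_v,A)|}\sum_{x\in H^1(k_v,A)}w_v(x)\langle x,y\rangle_v .
\]
For $\fp\notin S$, the function $w_\fp$ is invariant under unramified classes. So only $y\in H^1(G_{k,S},A^*)$ contribute. Since $G$ is nilpotent, every composition factor of $A^*$ is some $\mu_\ell$. By Kummer theory there are at most $C^{|S|}$ such $y$, where $C$ now depends on $k$ and $G$.

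\emph{The local factors.} Let $\operatorname{Re}z>a_0-\eta$ with $\eta$ small. For $v\in S$ we have $\widehat w_v\ll1$. If $\fp\mid\ff$, an inertia generator of any local lift of $\pi$ lies in $G'\cap\ker\chi$ but not in $A$. It is therefore outside $G_0$, and its index is at least $\ind(G)+1$. Thus $\widehat w_\fp\ll|\fp|^{-1-a_0/2}$ for $\fp\mid\ff$.

The Pontryagin dual of $A^*$ is $A(-1):=\Hom(\widehat\Z(1),A)$. Let $I_A\subset A(-1)$ consist of the maps whose image is generated by an element of $I$. For $\fp\notin S$, the map $\pi$ has an unramified local lift, and $H^1(k_\fp,A)/H^1_{\rm ur}(k_\fp,A)=A(-1)^{\Fr_\fp}$. Translating by this lift, we find that $\widehat w_\fp(y)$ equals
\begin{equation}\label{euler}
1+|\fp|^{-z/a_0}\sum_{\substack{\tau\in I_A\\ \Fr_\fp\tau=\tau}}\langle\tau,y(\Fr_\fp)\rangle+O(|\fp|^{-1-a_0/2})
\end{equation}
times a root of unity, which is $1$ when $\phi_0$ is unramified at $\fp$.

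Let $k_\tau$ be the field of definition of $\tau$. Then $\xi_\tau:=\langle\tau,y(\cdot)\rangle$ is a character of $G_{k_\tau}$. The sum in \eqref{euler} is the trace of $\Fr_\fp$ on $\bigoplus_\tau\operatorname{Ind}_{k_\tau}^k\xi_\tau$, where $\tau$ runs over representatives of the Galois orbits on $I_A$. Hence $\prod_{\fp\notin S}\widehat w_\fp(y)$ is the product of the partial Hecke $L$-functions $L^S(z/a_0,\xi_\tau)$ and a uniformly bounded holomorphic function.

On the elements of $I$ of order $\ell$, conjugation acts through an $\ell$-group. The cyclotomic character acts on them through a group of order prime to $\ell$. So $G_k$ surjects onto the product of these two groups. It follows that $I_A$ has at most $b_0$ orbits, and exactly $b_0$ if $A=G_0$.

\emph{The sum over $\pi$.} The fields $k_\tau$ have bounded degree and the characters $\xi_\tau$ have bounded order. All are unramified outside $S$, so their discriminants and conductors are $O(|\fq\ff|^C)$. By the convexity bound, $(z-a_0)^{b_0}$ times \eqref{poisson} is holomorphic and
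\[
\ll_\eta|\ff|^{-1-a_0/2}\,|\fq\ff|^{C\eta}\,(1+|z|)^{b_0+1}.
\]
By Lemma \ref{mult}(1), there are $O_\eta(|\fq\ff|^\eta)$ choices of $\pi$ for each $\ff$. For small $\eta$ the sum over $\ff$ converges, and the first assertion follows.

\emph{The order of the pole.} By Shafarevich's theorem there is a surjection $\phi_0:G_k\to G$. Let $S$ contain the places dividing $|G|\ff(\phi_0)\infty$, together with primes whose Frobenius classes exhaust the conjugacy classes of $G$. Apply \eqref{poisson} with $A=G_0$ to the cocycles $x$ which are locally trivial on $S$, and whose inertia elsewhere is trivial or lies in $I_A$. The image of each such $x\phi_0$ meets every conjugacy class, so it is all of $G$. We thus obtain a subseries of $Z$, up to a fixed factor coming from $S$.

The transforms at $S$ are now positive constants, and \eqref{euler} holds with no error term. If some $\xi_\tau$ is nontrivial, the term of $y$ has a pole of order less than $b_0$. Otherwise it coincides with the term of $y=0$, which has a pole of order $b_0$. Hence $Z(z)\gg(z-a_0)^{-b_0}$ as $z\to a_0^+$.
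\end{proof}

\section{Proof of the main theorems}\label{s4}

\subsection{A convergence criterion}
For a pair $(K,\phi)$, set
\begin{equation}\label{height}
\hgt(K,\phi):=\Disc(K\otimes L_\phi)^{1/m}=\Disc(K)\prod_{\fp\mid\ff(\phi)}D(K_\fp,L_{\phi,\fp})^{1/m}.
\end{equation}

\begin{proposition}\label{criterion}
Let $G\subset S_m$ be a transitive group which is a Galois group over $k$. Suppose that, for some $\eta\in(0,1)$,
\begin{equation}\label{conv}
\sum_{K,\phi}\hgt(K,\phi)^{-s}\,|\ff(\phi)|^\eta<\infty\qquad\text{for all }s>1 .
\end{equation}
Then $\sum_\phi c(L_\phi)$ converges, and for some $\delta>0$ depending only on $k$ and $\eta$,
\[
N_k(S_n\times G;X)=\nu\Big(\sum_\phi c(L_\phi)\Big)X^{1/m}+O(X^{(1-\delta)/m}).
\]
\end{proposition}
\begin{proof}
The hypothesis gives
\begin{equation}\label{tail}
\#\{(K,\phi):\hgt(K,\phi)\le Y,\ |\ff(\phi)|>Q\}\ll Y^{1+\eps}Q^{-\eta}.
\end{equation}
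For one fixed $K$ we have $\hgt(K,\phi)\ll|\ff(\phi)|^n$. So \eqref{conv} with $s=2$ shows that $O(Q^{10})$ maps $\phi$ have $|\ff(\phi)|\le Q$.

Fix $\phi$, and sum Theorem \ref{Sn}(1) over the possible tuples $(K_\fp)_{\fp\mid\ff(\phi)}$. By \eqref{height}, \eqref{cE} and \eqref{cL},
\begin{equation}\label{fibre}
\#\{K:\hgt(K,\phi)\le Y\}=c(L_\phi)Y+O(|\ff(\phi)|^{B+1}Y^{1-\kappa}).
\end{equation}
Sum this over $Q<|\ff(\phi)|\le2Q$ with $Y=Q^{(B+12)/\kappa}$, and compare with \eqref{tail}. The sum of $c(L_\phi)$ over this range is $O(Q^{-\eta/2})$. Hence
\[
\sum_{|\ff(\phi)|>Q}c(L_\phi)\ll Q^{-\eta/2}.
\]

Now let $Y=X^{1/m}$ and $|\ff(\phi)|\le Q\le Y^{1/4}$. If $(K,\phi)$ is not disjoint, then $\fq_1(K)\mid\ff(\phi)$ by Lemma \ref{pairs}(1). By \eqref{radical}, either $\Disc(K)\le Y^{1/2}$ or $|\fq_2(K)|\gg Y^{1/16}$. Theorem \ref{Sn} shows that $O(Y^{1-\kappa/17})$ of the fields in \eqref{fibre} are of this kind. The number of disjoint pairs of height at most $Y$ is therefore
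\[
Y\sum_\phi c(L_\phi)+O\big(Q^{B+11}Y^{1-\kappa/17}+Y^{1+\eps}Q^{-\eta/2}\big).
\]
Take $Q=Y^{\kappa/(34(B+11))}$ and apply Lemma \ref{pairs}(2).
\end{proof}

\begin{lemma}\label{smallmult}
Suppose that $G\subset S_m$ has small multiplicities and that $\theta:=\ind(G)/m>1/n$. Then \eqref{conv} holds whenever $0<\eta<\min(\kappa,\theta,n\theta-1)$.
\end{lemma}
\begin{proof}
Fix $K$, and write $\fq_i=\fq_i(K)$. By Lemma \ref{localdisc}, the factor at $\fp\mid\ff(\phi)$ in \eqref{height} is at least $|\fp|^{n\theta}$ if $\fp\nmid\fq_1\fq_2$. It is at least $|\fp|^\theta$ if $\fp\mid\fq_1$, and at least $1$ if $\fp\mid\fq_2$. Summing over the possible $\ff(\phi)$, we bound the sum over $\phi$ in \eqref{conv} by a constant times
\[
\Disc(K)^{-s}\prod_{\fp\nmid\fq_1\fq_2}(1+|\fp|^{\eta+\eps-n\theta})\prod_{\fp\mid\fq_1}(1+|\fp|^{\eta+\eps-\theta})\prod_{\fp\mid\fq_2}(1+|\fp|^{\eta+\eps}).
\]
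This is $O(\Disc(K)^{-s+\eps}|\fq_2|^\kappa)$. By Theorem \ref{Sn}(2), the sum over $K$ converges.
\end{proof}

\subsection{The regular representation}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is solvable, so it is a Galois group over $k$ by Shafarevich's theorem. Each $G$-extension arises from $|\Aut(G)|=1/\nu$ surjections. It thus suffices to verify \eqref{conv}. Here $\theta\ge1/2$. In case (1), Lemmas \ref{mult}(1) and \ref{smallmult} give \eqref{conv} with $\eta=\kappa/4$, which depends only on $k$.

Consider case (2), and take $\eta$ small in terms of $\kappa$ and $|J|$. For a quadratic extension $F/k$, let $\fd$ be the product of its ramified primes which do not divide $n!\,|G|$. Then $|\fd|\asymp\Disc(F)$, and each $\fd$ arises from $O(1)$ fields $F$. For $\fp\nmid n!\,|G|$, let $o_\fp$ be the number of cycles of odd length of an inertia generator of $K$ at $\fp$.

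Suppose that $F_\phi=F$ and $\fp\mid\fd$. An inertia generator $g$ of $\phi$ at $\fp$ has even order. Its odd powers are nontrivial, so they have index at least $m/2$. By Lemma \ref{localdisc}(4), the factor at $\fp$ in \eqref{height} is at least $|\fp|^{o_\fp/2}$. We treat the other primes of $\ff(\phi)$ as in Lemma \ref{smallmult}, and use Lemma \ref{mult}(2). This gives
\begin{equation}\label{fixedF}
\sum_{\phi:\,F_\phi=F}\frac{|\ff(\phi)|^\eta}{\hgt(K,\phi)^{s}}\ll\frac{|\fq_2(K)|^{2\eta}}{\Disc(K)^{s-\eps}}\cdot h(F)\prod_{\fp\mid\fd}|\fp|^{2\eta-o_\fp/2}.
\end{equation}
The class number bound always gives $h(F)\ll|\fd|^{1/2+\eta}$.

Let $n=4$ or $5$. Then $o_\fp\ge4$ at the primes unramified in $K$, and $o_\fp\ge2$ for $\fp\mid\fq_1(K)$. Moreover $o_\fp\ge1$ unless $\fp\mid\fq_3(K)$. The sum over $F$ of the last two factors in \eqref{fixedF} is thus
\[
\ll\prod_{\fp\nmid n!|G|}\big(1+|\fp|^{3\eta+(1-o_\fp)/2}\big)\ll\Disc(K)^\eps|\fq_2(K)|^{3\eta}|\fq_3(K)|^{1/2}.
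\]
Since $|\fq_2|^{5\eta}|\fq_3|^{1/2}\le|\fq_2|^{15\eta}+|\fq_3|^{3/4}$, the sum over $K$ converges by Theorems \ref{Sn}(2) and \ref{cited}(1).

Let $n=3$. Then $o_\fp=3$ if $\fp$ is unramified in $K$, and $o_\fp=1$ otherwise. By Theorem \ref{cited}(2), we have $h(F)\ll|\fd|^{1/2-3\eta}$ outside a set $\mathcal E$ of fields, which has $(\log X)^{O(1)}$ members of discriminant at most $X$. The sum over $F\notin\mathcal E$ of the last two factors in \eqref{fixedF} is
\[
\ll\prod_{\fp\nmid n!|G|}\big(1+|\fp|^{-\eta+(1-o_\fp)/2}\big)\ll\Disc(K)^\eps,
\]
so these fields make a finite contribution to \eqref{conv}.

For $F\in\mathcal E$ we sum over $K$ first. Put $\mathfrak e:=\gcd(\fd,\disc(K))$. The last two factors in \eqref{fixedF} are $O(|\fd|^{3\eta-1}|\mathfrak e|)$. By Cauchy--Schwarz and Theorem \ref{Sn}(2),(3),
\[
\sum_{K:\ \mathfrak e\mid\disc(K)}\frac{|\fq_2(K)|^{2\eta}}{\Disc(K)^{s-\eps}}\ll_s|\mathfrak e|^{-\kappa/2}.
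\]
Summing over $\mathfrak e\mid\fd$, we see that $F$ contributes $O_s(|\fd|^{4\eta-\kappa/2})$. This is summable over $\mathcal E$, and \eqref{conv} follows.
\end{proof}

The next two proofs use the following observation. By Theorem \ref{Sn}(1), there are infinitely many distinct characters $\psi_K$. Given $G$, choose a finite set $\mathcal K_G$ of more than $|\Hom(G,\{\pm1\})|$ fields $K$ with distinct $\psi_K$. By Lemma \ref{pairs}(1), every $\phi$ is disjoint from some $K\in\mathcal K_G$, and for this $K$ we have $\Disc(K\otimes L_\phi)\ll\Disc(L_\phi)^n$.

\begin{proof}[Proof of Theorem \ref{equiv}]
Lemma \ref{smallmult} with $\eta=\kappa/4$ and Proposition \ref{criterion} show that (1) implies (3). Clearly (3) implies (2).

To deduce (1) from (2) we take composita, following Ellenberg and Venkatesh \cite{EV}; see also \cite{KW}. Let $G\in\mathcal C$, and let $M(\fq)$ be the number of homomorphisms $G_k\to G$ unramified outside $\fq\infty$. A $j$-tuple of them is a surjection onto a subgroup $G'\subset G^j$, and $G'\in\mathcal C$. Its Galois extension $L$ satisfies $\Disc(L)\ll_j|\fq|^{|G'|}$. If $G'\neq1$, then for some $K\in\mathcal K_{G'}$ the field $KL$ is an $(S_n\times G')$-extension of discriminant $O_j(|\fq|^{n|G'|})$. By (2) and Lemma \ref{pairs}(2), we get $M(\fq)^j\ll_j|\fq|^n$. Since $j$ is arbitrary, (1) follows.
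\end{proof}

\subsection{Other permutation representations}
We use Landau's Tauberian theorem in the following form \cite[Appendix A]{CT}. Suppose that a Dirichlet series with nonnegative coefficients continues meromorphically to a half-plane $\operatorname{Re}s>a-\eta>0$, with polynomial growth in vertical strips. Suppose that its only pole there is at $s=a$ and has order $b\ge1$. Then the sum of its coefficients up to $X$ is $X^aP(\log X)+O(X^{a-\delta})$, where $\deg P=b-1$ and $\delta>0$.

\begin{proof}[Proof of Theorem \ref{perm}]
If $n\ind(G)>m$, the theorem follows from Lemmas \ref{mult}(1) and \ref{smallmult} and Proposition \ref{criterion}. So assume that $n\ind(G)\le m$. Then $a=a(G)/n\ge1/m$, and Proposition \ref{nilp} applies. Put
\[
\cD(s):=\sum_{K,\phi}\Disc(K\otimes L_\phi)^{-s},
\]
and let $\cD'(s)$ be the subseries over the pairs which are not disjoint. By Lemma \ref{pairs}(2), it suffices to verify the hypotheses of the Tauberian theorem for $\cD-\cD'$.

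\emph{Step 1: separating the two fields.} Define
\[
\Theta(E_\fp,\cL_\fp;s):=D(E_\fp,\cL_\fp)^{-s}-\Disc(\cL_\fp)^{-ns}.
\]
By Lemma \ref{localdisc}(1), this vanishes unless both algebras are ramified. We have
\[
\Disc(K\otimes L_\phi)^{-s}=\Disc(K)^{-ms}\prod_\fp\big(\Disc(L_{\phi,\fp})^{-ns}+\Theta(K_\fp,L_{\phi,\fp};s)\big).
\]
For large $\operatorname{Re}s$, expanding the product gives
\begin{equation}\label{expand}
\cD(s)=\sum_\fq\sum_{E,\cL}\Big(\prod_{\fp\mid\fq}\Theta(E_\fp,\cL_\fp;s)\Big)F_E(ms)\,Z_\cL(ns).
\end{equation}
Here $E$ and $\cL$ run over tuples of ramified algebras at the primes of the squarefree ideal $\fq$. The series $F_E(z)$ is $\sum\Disc(K)^{-z}$ over the fields with local algebras $E$, so that
\begin{equation}\label{FE}
F_E(z)=\frac{c(E)z}{z-1}+z\int_1^\infty\big(N(E;X)-c(E)X\big)X^{-z-1}\,dX .
\end{equation}

Write $\fq=\fq_1\fq_2$, where $\fq_1$ is the product of the primes with $\Disc(E_\fp)=|\fp|$. Put
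\[
\gamma:=\min\Big(\frac\kappa2,\frac1{4m}\Big),\qquad w(E):=|\fq_1|^{-\gamma}|\fq_2|^\gamma\le|\fq|^{-\gamma}|\fq_2|^\kappa .
\]
For $\operatorname{Re}s\ge1/(2m)$, Lemma \ref{localdisc} gives $|\Theta|\le2$ at every prime, and $|\Theta|\le2|\fp|^{-2\gamma}$ for $\fp\mid\fq_1$. Apply Proposition \ref{nilp} with $\eps=\gamma/2$. On a fixed half-plane $\operatorname{Re}s>a-\eta$, we obtain
\begin{equation}\label{weight}
|s-a|^{b_0}\sum_\cL\Big|Z_\cL(ns)\prod_{\fp\mid\fq}\Theta(E_\fp,\cL_\fp;s)\Big|\ll w(E)(1+|s|)^{b_0+1}.
\end{equation}

\emph{Step 2: the sum over $E$.} By \eqref{cE}, we have $c(E)\ll|\fq|^\eps|\fq_1|^{-1}|\fq_2|^{-2}$. Each $K$ is counted by $N(E;X)$ for $O(X^\eps)$ tuples $E$. Using Theorem \ref{Sn}(2), we deduce that
\[
\sum_{|\fq|>Q}\sum_Ew(E)c(E)\ll Q^{-\gamma/2},\qquad
\sum_{|\fq|>Q}\sum_Ew(E)N(E;X)\ll X^{1+\eps}Q^{-\gamma}.
\]
Apply Theorem \ref{Sn}(1) for $|\fq|\le Q$, and take $Q$ to be a small power of $X$. For some $\eta'>0$, this gives
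\begin{equation}\label{level}
\sum_\fq\sum_Ew(E)\,\big|N(E;X)-c(E)X\big|\ll X^{1-\eta'}.
\end{equation}
By \eqref{FE}, \eqref{weight} and \eqref{level}, the expansion \eqref{expand} continues $\cD$ to a half-plane $\operatorname{Re}s>a-\eta$, with polynomial growth. If $a>1/m$, we take $\eta<a-1/m$. The only possible pole is then at $s=a$. Its order is at most $b_0+1$ if $a=1/m$, and at most $b_0$ otherwise. In both cases this bound equals $b$.

\emph{Step 3: the pairs which are not disjoint.} By Lemma \ref{pairs}(1),
\[
\cD'(s)=\sum_\chi\sum_K\Disc(K)^{-ms}\sum_\cL Z_{\cL,\chi,\psi_K}(ns)\prod_{\fp\mid\disc(K)}D(K_\fp,\cL_\fp)^{-s},
\]
where $\cL$ runs over tuples at the primes dividing $\disc(K)$. The character $\psi_K$ ramifies at each $\fp\mid\fq_1(K)$. So only ramified $\cL_\fp$ contribute at such a prime, and then $D(K_\fp,\cL_\fp)\ge|\fp|$. As in \eqref{weight}, the sum over $\cL$, multiplied by $(s-a)^{b_0}(1+|s|)^{-b_0-1}$, is
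\[
\ll|\fq_1(K)|^{-\gamma}|\fq_2(K)|^\gamma\ll\Disc(K)^{-\gamma/4}|\fq_2(K)|^\kappa ,
\]
where the last step uses \eqref{radical}. By Theorem \ref{Sn}(2), the sum over $K$ converges absolutely for $\operatorname{Re}s>a-\eta$ if $\eta$ is small. Thus $\cD'$ continues to such a half-plane with polynomial growth. Its only possible pole is at $a$, of order at most $b_0$.

\emph{Step 4: the order of the pole.} Let $s>a$ be real and close to $a$. If $a=1/m$, then Lemma \ref{localdisc}(1) and Proposition \ref{nilp} give
\[
\cD(s)\ge Z(ns)\sum_K\Disc(K)^{-ms}\gg(s-a)^{-b_0-1}.
\]
By Step 3, the difference $\cD-\cD'$ has a pole of order $b_0+1=b$. If $a>1/m$, the disjoint pairs with $K\in\mathcal K_G$ give
\[
\cD(s)-\cD'(s)\gg Z(ns)\gg(s-a)^{-b_0},
\]
and the pole has order $b_0=b$. The Tauberian theorem completes the proof.
\end{proof}

\end{document}
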